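\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Kdir}{K_{\mathrm{dir}}}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}

\title{Noncooperative Self-Assembly of Thin Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aggarwal et al.\ (2005) showed that a thin $k\times N$ rectangle
self-assembles from $O(N^{1/k}+k)$ tile types at temperature 2. At
temperature 1, where tiles cannot cooperate, the standard construction uses
$N+k-1$ tile types, while the best general lower bound, due to Furcy, Summers,
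and Wendlandt (2019), is $\Omega(N^{1/k})$. Ivanov and Regnault (2024) obtained
a linear lower bound for every shape, under the assumption that the tile system
has only one terminal assembly.

We prove that at least $(N-5)/(4k)$ tile types are needed at temperature 1,
with no assumption on the number of terminal assemblies, on glue mismatches, or
on the position of the seed. The tile complexity is therefore $\Theta(N)$ for
each fixed $k$, and $N^{1-o(1)}$ for all thin rectangles. We then show that the
theorem of Ivanov and Regnault does not extend to arbitrary systems: there are
shapes of width $\Delta$ that strictly self-assemble at temperature 1 from
$O(\Delta/\log\Delta)$ tile types.
\end{abstract}

\section{Introduction}

A structure that builds itself from molecules must somehow measure its own
size, since it has to stop growing. The crudest way to measure a length $N$ is
to design $N$ different molecules and chain them together. It is far cheaper to
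let a few kinds of molecules count, and so it is important to know which
binding mechanisms make counting possible.

The standard setting for this question is the Tile Assembly Model of Winfree
\cite{Winf98} and Rothemund and Winfree \cite{RotWin00}, in which square tiles
attach one at a time to a growing seed. At \emph{temperature} 2, a tile can be
required to match two of its neighbors. At temperature 1, a single matching
side always suffices, and growth is called \emph{noncooperative}. A shape
\emph{strictly self-assembles} if every way of running the system to completion
tiles exactly that shape. Its \emph{tile complexity} is the least number of
tile types with which this can be arranged.

Counting in a narrow space is captured by the $k\times N$ rectangles with
$k<\log N/(\log\log N-\log\log\log N)$, which are called \emph{thin}. Aggarwal,
Cheng, Goldwasser, Kao, Moisset de Espan\'es, and Schweller \cite{ACGKMS05}
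proved that their tile complexity at temperature 2 is $O(N^{1/k}+k)$ and
$\Omega(N^{1/k}/k)$. Furcy, Summers, and Wendlandt \cite{FSW19} took up the
noncooperative case. They raised the lower bound to $\Omega(N^{1/k})$, and they
built a noncooperative counter with $O(N^{1/\lfloor k/3\rfloor}+\log N)$ tile
types that uses a second layer of tiles. In the plane they left a gap between
$\Omega(N^{1/k})$ and the $N+k-1$ tile types of the comb construction of
\cite{RotWin00}. Their lower bound thus leaves room for a planar noncooperative
counter as good as the cooperative one.

Much more is known about restricted systems. Ma\v{n}uch, Stacho, and Stoll
\cite{MSS10} proved linear lower bounds when glues never mismatch. Ivanov and
Regnault \cite{IvaReg24} proved that a \emph{directed} system, one with a
single terminal assembly, needs $\Omega(\Delta)$ tile types for a finite shape
of width $\Delta$. (A preprint of Meunier \cite{Meun13} announces a linear
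bound for squares without these restrictions, but the later papers
\cite{FSW19,IvaReg24} treat that question as open.) The obstacle in general is
that paths of tiles can block one another. Meunier, Regnault, and Woods
\cite{MRW20} showed that each sufficiently long path can be pumped or blocked.
Blocking one path need not change the final shape, because other paths, or
offshoots of the blocker, may take over its work.

Our first theorem, proved in section 3, rules out the planar counter. Every
temperature 1 system in which the $k\times N$ rectangle strictly self-assembles
from a single seed tile has at least
\[
\frac{N-5}{4k}
\]
tile types. This is optimal up to a constant factor for each fixed $k$, and up
to a factor $O(\log N/\log\log N)$ for all thin rectangles. We do not know
whether the factor $k$ can be removed, and the bound says nothing about
squares.

The proof finds an order of growth that leaves the far end of the bottom row
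empty. It uses three established devices: leftmost paths, glues visible along a
ray, and the enclosure of one path by a translated piece of another
\cite{Meun13,MeuWoo17,MRW20}. Meunier and Woods \cite{MeuWoo17} also block a
whole family of paths at once. Our new ingredient is a pruning rule for paths
that commutes with horizontal translation and can be enforced within a single
assembly. The leftmost unpruned path to the bottom row cannot repeat a visible
tile type in the same row, so it is short. The argument therefore counts single
tiles, where \cite{ACGKMS05,FSW19} count entire cross-sections.

Our second theorem shows that arbitrary systems really are more economical than
directed ones. In sections 4 and 5 we construct shapes of width $\Delta$ that
strictly self-assemble at temperature 1 from $O(\Delta/\log\Delta)$ tile types.
The closest earlier result is that of Meunier and Regnault \cite{MeuReg19},
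whose systems have $n$ tile types and a path of width $\Theta(n\log n)$ common
to all terminal assemblies. We use their mechanism, in which long segments are
reused and earlier tiles block the unwanted exits. To obtain a common
\emph{shape}, we arrange the exits in a self-overlapping pattern, so that it
does not matter which path wins a collision.

\section{Preliminaries}

\subsection{Notation and Terminology}

A \emph{cell} is a point of $\Z^2$. Its \emph{column} and \emph{row} are its
first and second coordinates, which increase to the east and to the north. The
\emph{width} and \emph{height} of a finite connected set of cells are the
numbers of columns and rows that it meets. We write
\[
R_{k,N}=\{0,\ldots,N-1\}\times\{0,\ldots,k-1\}.
\]
A \emph{step} is an ordered pair of adjacent cells, drawn as a directed unit
segment. The \emph{ray} of a horizontal step is the half-line going north from
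its midpoint. A step \emph{crosses} this ray if it contains a point of the ray
other than that midpoint.

\subsection{Tile Assembly at Temperature 1}

We need the model only at temperature 1 and for finite shapes. See
\cite{RotWin00,LLS09} for the general definitions.

A \emph{tile type} is a unit square, which cannot be rotated, with a
\emph{glue} on each side. A glue has a label and a nonnegative integer
strength. Tiles on adjacent cells \emph{bind} if their abutting glues are equal
and have positive strength. An \emph{assembly} $\alpha$ assigns tile types to a
nonempty set $\dom\alpha$ of cells that is connected by bonds. Cells outside
$\dom\alpha$ are \emph{empty}. A \emph{tile assembly system} (TAS) is a triple
$\mathcal T=(T,\sigma,1)$, where $T$ is a finite set of tile types and the
\emph{seed} $\sigma$ is a finite assembly.

A \emph{slot} of $\alpha$ is a step $(p,q)$ such that $p\in\dom\alpha$, $q$ is
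empty, and some tile type in $T$, placed at $q$, would bind to $\alpha(p)$. To
\emph{fill} the slot is to place such a tile. An assembly is \emph{producible}
if it arises from $\sigma$ by filling slots, and \emph{terminal} if it is
producible and has no slot. The system is \emph{directed} if it has exactly one
terminal assembly.

\begin{definition}
A finite set $X$ \emph{strictly self-assembles} in $\mathcal T$ if every
producible assembly lies in $X$ and every terminal assembly has domain $X$. We
write $K(X)$ for the least $|T|$ over all such systems whose seed is a single
tile, placed anywhere. We write $\Kdir(X)$ for the same minimum over directed
systems.
\end{definition}

The following result is used only for comparison, in Corollary~\ref{cor:dir}.

\begin{theorem}[Ivanov and Regnault \cite{IvaReg24}]\label{thm:IR}
If $(T,\sigma,1)$ is directed and its terminal assembly is finite, then the
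columns of any two of its tiles differ by at most $7|\dom\sigma|+58|T|+30$.
\end{theorem}

\subsection{Routes and Planarity}

A \emph{route} is a sequence $P=(p_0,\ldots,p_r)$ of cells, $r\ge1$, in which
consecutive cells are adjacent and no step reverses the step before it. Cells
may repeat. For a word $w$ over the four directions, $Pw$ is the route that
follows $P$ and then takes the steps listed in $w$. We consider only words for
which this is a route. We write $P^-$ and $w^-$ for the result of deleting the
last step.

Let $P$ and $Q$ be routes with the same first step, neither a prefix of the
other. We write $P\prec Q$, and say that $P$ is \emph{left of} $Q$, if at the
cell where they part $P$ makes the earlier choice in the order
\[
\text{left turn},\quad\text{straight ahead},\quad\text{right turn}.
\]
This relation is transitive, and it persists when either route is extended. We
say that $P$ \emph{precedes} $Q$ if $P\prec Q$ or $P$ is a proper prefix of
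$Q$. This is a linear order on routes with a given first step. Words are
compared by appending them to an eastward step.

We use two standard consequences of the Jordan curve theorem. First, a simple
directed polygonal curve with both ends at infinity divides the plane into two
regions, its \emph{left side} and its \emph{right side}. The second is as
follows.

\begin{observation}\label{obs:walk}
Let $\Theta$ be a finite tree drawn in the plane, one of whose edges is a
half-line. Walk once around $\Theta$, starting and finishing at infinity. An
arc that joins two points of $\Theta$, and is otherwise disjoint from $\Theta$,
divides the complement of $\Theta$ into a bounded and an unbounded region. The
bounded region borders the part of the walk between the two ends of the arc.
\end{observation}

\section{A Lower Bound for Rectangles}

Throughout this section, $\mathcal T=(T,\sigma,1)$ is a TAS all of whose
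producible assemblies lie in $R=R_{k,N}$. We call the bottom row of $R$ the
\emph{floor}, and we put
\[
m=k|T|.
\]
We grow a terminal assembly in rounds. Subsections 3.1--3.3 analyze one round,
and subsection 3.4 combines the rounds.

\begin{definition}
Let $\alpha$ be a producible assembly, and let $e$ be a horizontal slot of
$\alpha$ with ray $\rho$. The pair $(\alpha,e)$ is \emph{ready} if every other
slot of $\alpha$ crosses $\rho$, and $\dom\alpha$ is connected by steps that do
not cross $\rho$.
\end{definition}

Until the end of subsection 3.3, fix a ready pair $(\alpha,e)$ in which
$e=(a,b)$ points east. Let $\rho$ be the ray of $e$, and let $x_b$ be the
column of $b$.

\subsection{Branches, Gates, and Loops}

For each $t\in T$ and each direction $u$, choose a tile type $f(t,u)$ that
binds to side $u$ of $t$, if there is one.

\begin{definition}
A \emph{branch} is a route $(p_0,\ldots,p_r)$ with first step $e$ such that
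\begin{enumerate}
\item the cells $p_1,\ldots,p_r$ are distinct and lie outside $\dom\alpha$;
\item no step crosses $\rho$; and
\item the tile types $t_0=\alpha(a)$ and $t_{i+1}=f(t_i,p_{i+1}-p_i)$, for
$0\le i<r$, are all defined.
\end{enumerate}
We say that the branch has tile type $t_i$ at $p_i$.
\end{definition}

Any one branch can be added to $\alpha$. Hence all branches lie in $R$, and
there are finitely many of them.

\begin{definition}
The \emph{gate of level} $0$ of a branch is $e$. Suppose that the gate of level
$c-1$ has been defined, and consider the later steps of the branch that meet
the vertical line $c$ units east of $\rho$. If there is such a step, and the
highest one points east, then that step is the \emph{gate of level} $c$.
Otherwise there are no further gates.

A \emph{stem} is a branch $S$ whose last step is one of its gates and has
positive level. We write $\rho_S$ for the ray of this step. The
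\emph{signature} of $S$ consists of the row and the tile type of its last cell.
\end{definition}

There are at most $m$ signatures. A branch never crosses the ray of a gate
after that gate, and truncating a branch just after a gate of positive level
gives a stem.

Intuitively, the next lemma says that $\rho_S$ hides the left side of $S$ from
everything that grows out of $S$.

\begin{lemma}\label{lem:pocket}
Let $S$ be a stem, and let $w$ be a nonempty word such that $(Sw)^-$ is a
branch and no step of $w$ crosses $\rho_S$.
\begin{enumerate}
\item No step of $w$ crosses the ray of a gate of $S$, except that the last
step may cross $\rho$ from the west.
\item If the last step of $w$ does not cross $\rho$ and enters a cell of $S^-$
other than $a$, then it arrives on the right side of $S$.
\item If $Sw$ is a branch, then its gates are the gates of $S$ followed by
certain steps of $w$, and which steps these are depends only on $w$.
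\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_0,\ldots,g_n$ be the gates of $S$, with rays
$\rho_0=\rho,\ldots,\rho_n=\rho_S$. For $0\le c<n$, let $\gamma_c$ be the curve
that comes down $\rho_c$, follows $S$ to the midpoint of $g_{c+1}$, and goes up
$\rho_{c+1}$. No step of $S$ after $g_c$ crosses either ray, so $\gamma_c$ is
simple. Its left side $U_c$ borders the east side of $\rho_c$, the left side of
this part of $S$, and the west side of $\rho_{c+1}$.

At the midpoint of $g_{c+1}$ the curve $\gamma_c$ turns left, while $Sw$
continues straight ahead. Thus $Sw$ leaves $\gamma_c$ on its right side, and it
stays outside $U_c$ until it crosses $\rho_c$ or $\rho_{c+1}$. Consider the
first step of $w$, if any, that crosses one of $\rho_0,\ldots,\rho_{n-1}$. Just
before the crossing it is outside every $U_c$. It therefore cannot approach any
of these rays from the east, nor any of $\rho_1,\ldots,\rho_{n-1}$ from the
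west. So it crosses $\rho$ from the west, and it is the last step because
$(Sw)^-$ is a branch. This proves (1).

Every cell of $S^-$ other than $a$ lies on some $\gamma_c$. A step as in (2)
approaches it from outside $U_c$, which proves (2).

If $Sw$ is a branch, then by (1) it crosses none of $\rho_0,\ldots,\rho_n$
after $S$, so $g_0,\ldots,g_n$ are still gates. The later gates are defined
from the steps after $g_n$ alone. This proves (3).
\end{proof}

We now state the pruning rule.

\begin{definition}\
\begin{enumerate}
\item A \emph{loop} of a stem $S$ is a route $Sw$, with $w$ nonempty, such that
$(Sw)^-$ is a live branch, no step of $w$ crosses $\rho_S$, and the last step
of $w$ crosses $\rho$, enters $\dom\alpha$, or enters a cell of $S^-$.
\item A route $P$ is \emph{cut off} if some stem that is a prefix of $P$ has a
loop $L\prec P$.
\item A branch is \emph{live} if it is not cut off.
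\end{enumerate}
\end{definition}

If $L\prec P$, then $L^-$ precedes $P$. So this is a valid recursion along the
linear order of the finitely many branches. Note that a loop is never a branch,
and that prefixes of live branches are live.

Intuitively, a branch that is cut off can be walled in by growing a loop around
it. The requirement that a loop avoid $\rho_S$ makes the pruning independent of
the past, in the following sense.

\begin{lemma}\label{lem:translate}
Let $S$ and $S'$ be stems with the same signature, and let $W$ be a word.
Assume that no loop of a stem that is a prefix of $S$ precedes $SW$, and that
no loop of a stem that is a prefix of $S'$ precedes $S'W$. Let $w$ be a word
that precedes $W$ and, appended to $S$, does not cross $\rho_S$. Then $Sw$ is a
live branch if and only if $S'w$ is a live branch.
\end{lemma}

\begin{proof}
The condition on $w$ is the same for $S$ and $S'$, so the statement is
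symmetric. There are at most finitely many counterexamples. Suppose that $w$ is
the first, and that $Sw$ is a live branch while $S'w$ is not. The hypothesis
implies that $S$ and $S'$ are live, so $w$ is nonempty. By minimality, $S'w^-$
is a live branch.

Suppose first that $S'w$ is not a branch. The tile types along $w$ are the same
after $S'$ as after $S$, and the cells from the last cell of $S'$ onward are
distinct. Hence the last step crosses $\rho$, enters $\dom\alpha$, or enters a
cell of $(S')^-$. Then $S'w$ is a loop of $S'$ that precedes $S'W$, contrary to
the hypothesis.

So $S'w$ is a branch, and some stem that is a prefix of it has a loop
$L\prec S'w$. Since $L$ precedes $S'W$, this stem is not a prefix of $S'$.
Write it as $S'w_0$, and write $L=S'w_0w_1$. By Lemma~\ref{lem:pocket}(3), the
last step of $S'$ is a gate of $S'w_0$. By Lemma~\ref{lem:pocket}(1), applied
to $S'w_0$, the word $w_0w_1$ therefore does not cross $\rho_{S'}$. But $L$ is
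not a loop of $S'$, by hypothesis. So its last step enters a cell of
$(S'w_0)^-$ that is not a cell of $(S')^-$.

It follows that the last step of $Sw_0w_1$ enters a cell of $(Sw_0)^-$. The
branch $Sw_0$ is a stem by Lemma~\ref{lem:pocket}(3), and $w_1$ does not cross
its ray. Also $(w_0w_1)^-$ precedes $w$, so $(Sw_0w_1)^-$ is a live branch by
minimality. Thus $Sw_0w_1$ is a loop of $Sw_0$ that is left of $Sw$. This
contradicts the assumption that $Sw$ is live.
\end{proof}

\subsection{Branches That Reach the Floor}

Let $P$ be a branch that ends on the floor. We write $P^{\downarrow}$ for the
route obtained by adding one step to the south. We write $\gamma_P$ for the
simple curve that comes down $\rho$, follows $P$ to its last cell, and
continues due south forever.

\begin{lemma}\label{lem:floor}
Let $P$ be a branch that ends on the floor, and let $x_b+d$ be the easternmost
column that it visits.
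\begin{enumerate}
\item The set $\dom\alpha$ lies on the right side of $\gamma_P$, and all cells
east of column $x_b+d$ lie on the left side.
\item $P$ has gates of levels $1,\ldots,d$.
\item If $P$ is live, then $P^{\downarrow}$ is not cut off.
\end{enumerate}
\end{lemma}

\begin{proof}
The points above $R$ and east of $\rho$ are on the left side. So is the
half-plane east of column $x_b+d$, which contains some of these points and
misses $\gamma_P$. The cell $a$ is on the right side, and $\dom\alpha$ is
connected by steps that miss $\gamma_P$. This proves (1).

For $1\le c\le d$, let $g_c$ be the highest step of $P$ that meets the vertical
line $c$ units east of $\rho$. Its ray meets $\gamma_P$ only at its endpoint,
so the rest of the ray lies on the left side. Hence $g_c$ points east. This ray
divides the left side into two regions. The region bordered by the part of
$\gamma_P$ after $g_c$ contains the points above $R$ and east of the ray. If
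$c<d$, it therefore contains the ray of $g_{c+1}$, and so $g_{c+1}$ comes after
$g_c$. Thus $g_1,\ldots,g_d$ are gates, proving (2).

For (3), suppose that $L\prec P^{\downarrow}$ is a loop of a stem $S$ that is a
prefix of $P$. Since $P$ is live, $L$ extends $P$ and leaves its last cell on
the left side of $\gamma_P$. The branch $L^-$ does not meet $\gamma_P$ again,
so the last step of $L$ sets out on the left side. By (1) and
Lemma~\ref{lem:pocket}, however, this step reaches $\rho$, $\dom\alpha$, or
$S^-$ from within the right side. This is impossible.
\end{proof}

No route $P^{\downarrow}$ is a prefix of another, so these routes are linearly
ordered by $\prec$. If some live branch ends on the floor, let $H$ be the one
for which $H^{\downarrow}$ is leftmost. Otherwise we say that $H$ does not
exist.

\begin{lemma}\label{lem:short}
If $H$ exists, then it visits no cell east of column $x_b+m$.
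\end{lemma}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:floor}(2), more than $m$ prefixes of $H$
are stems, so two of them, $S$ and $S'$, have the same signature. Write
\[
H^{\downarrow}=SW=S'W'.
\]
The words $W$ and $W'$ have different lengths. They start in the same row, and
each goes below the floor at its last step and not before. Hence neither is a
prefix of the other. By symmetry we may assume that $W\prec W'$, so that
$S'W\prec H^{\downarrow}$.

Let $L$ be a loop of a stem that is a prefix of $H$. Then $L$ is not left of
$H^{\downarrow}$, by Lemma~\ref{lem:floor}(3). Nor is it a proper prefix of
$H^{\downarrow}$, since it is not a branch. So $L$ precedes neither $SW$ nor
$S'W$. Now Lemma~\ref{lem:translate}, with $w=W^-$, shows that $S'W^-$ is a
live branch. It ends on the floor, and
$(S'W^-)^{\downarrow}=S'W\prec H^{\downarrow}$. This contradicts the choice of
$H$.
\end{proof}

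\subsection{One Round of Growth}

Different live branches may collide. We next show that the pruning can
nevertheless be carried out within one assembly.

\begin{lemma}\label{lem:round}
There is a producible assembly $\beta$ that extends $\alpha$ and has the
following properties.
\begin{enumerate}
\item Every slot of $\beta$ crosses $\rho$, and $\dom\beta$ is connected by
steps that do not cross $\rho$.
\item No floor cell of $\dom\beta-\dom\alpha$ lies east of column $x_b+m$.
\item If $\alpha$ has a tile east of column $x_b+m$, then
$\dom\beta-\dom\alpha$ contains no floor cell.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ exists, let $F$ be the set of floor cells east of column $x_b+m$. In
this case $\alpha$ has no tile east of that column, by
Lemmas~\ref{lem:floor}(1) and~\ref{lem:short}. If $H$ does not exist, let $F$
be the set of all floor cells outside $\dom\alpha$. In both cases it suffices
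to achieve (1) while keeping $F$ empty.

Call a slot $(p,q)$ of the current assembly \emph{dangerous} if it does not
cross $\rho$ and there is a path of empty cells of $R$ from $q$ to $F$ that
does not cross $\rho$. We allow the path to consist of $q$ alone. A slot that
is not dangerous does not become dangerous when tiles are added.

\medskip\noindent\emph{The invariant.}
We first remove all dangerous slots. While doing so, the current assembly
consists of $\alpha$ and a prefix-closed set of live branches, called
\emph{placed}, which meet only in common prefixes. We identify a slot at the
last cell of a placed branch with the route that extends the branch by that
step. Distinct slots of this kind are comparable under $\prec$. Once $b$ is
occupied, every dangerous slot is of this kind and is a branch. We maintain two
conditions.
\begin{enumerate}
\item[(a)] No placed branch is left of a dangerous slot.
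\item[(b)] If $H$ exists, then every dangerous slot is left of
$H^{\downarrow}$.
\end{enumerate}

If $H$ does not exist, begin by placing the one-step branch $e$. It is live, so
$b\notin F$, and (a) is clear. If $H$ exists, begin by placing $H$ and its
prefixes, which avoid $F$. A slot to the right of $H^{\downarrow}$ leaves $H$
on the right side of $\gamma_H$, whereas $F$ lies on the left side. Such a slot
is not dangerous. This gives (b), and (a) follows from (b).

\medskip\noindent\emph{Removing a dangerous slot.}
Let $D$ be the rightmost dangerous slot. If $D$ is live, place it. The new
slots extend $D$, and the other dangerous slots are left of $D$, so (a) and (b)
are preserved.

Otherwise some stem $S$ that is a prefix of $D$ has a loop $L\prec D$. Then $S$
is a prefix of $D^-$. Since $D^-$ is live, $L$ extends $D^-$ and leaves its
last cell to the left of $D$. Place the successive prefixes of $L$ beyond
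$D^-$, stopping just before the first step that crosses $\rho$ or enters an
occupied cell. Let $M$ be the prefix of $L$ that ends with this step. Then
$M\prec D$.

Let $\Theta$ be the tree formed by $\rho$, the placed branches, and a spanning
tree of $\dom\alpha$ that does not cross $\rho$. The walk around $\Theta$ goes
down the east side of $\rho$, around the placed branches from left to right,
around $\dom\alpha$, and up the west side of $\rho$. The last step of $M$,
stopped at $\rho$ if it crosses $\rho$, is an arc as in
Observation~\ref{obs:walk}. It leaves $\Theta$ earlier in the walk than $D$
does. We claim that it returns to $\Theta$ later in the walk than $D$.

If $M=L$, then by Lemma~\ref{lem:pocket} the arc returns on the west side of
$\rho$, on $\dom\alpha$, or on the right side of a cell of $S^-$. All of these
come after $D$. If $M\ne L$, then $M$ is a branch, so the arc returns at the
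last cell of a previously placed branch $P$ that is not a prefix of $D$. By (a)
we have $D\prec P$, and the claim follows.

Consequently $D$, and every slot between $M$ and $D$ that does not cross
$\rho$, points into the bounded region of Observation~\ref{obs:walk}. A path of
empty cells cannot leave this region without crossing $\rho$. Each cell of $F$
lies in the unbounded region, since the half-line going south from it misses
both $\Theta$ and the arc. So none of these slots is dangerous. The slots to
the right of $D$ are old and were not dangerous. Thus every dangerous slot is
now left of $M$. The newly placed branches are prefixes of $M$, and the old
ones are not left of $D$. Hence (a) and (b) are preserved.

In either case, each newly placed branch is live, and is equal to $D$ or left
of $D$. By (b) and the definition of $H$, it does not end on the floor. Each
repetition either adds a tile or, adding none, reduces the number of dangerous
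slots. So after finitely many repetitions no dangerous slot remains, and $F$ is
still empty.

\medskip\noindent\emph{Finishing the round.}
Now fill slots that do not cross $\rho$, in any order, until there are none.
Filling such a slot when it is not dangerous places no tile in $F$ and creates
no dangerous slot. The resulting assembly $\beta$ satisfies (1) and leaves $F$
empty.
\end{proof}

By reflection, Lemma~\ref{lem:round} also holds when $e$ points west, with
``west of column $x_b-m$'' in place of ``east of column $x_b+m$.''

\subsection{Proof of the Lower Bound}

All the rounds start on one vertical line. We put this line far from the seed,
so that part (3) of Lemma~\ref{lem:round} applies to every westward round. This
disposes of paths that wind around the seed.

\begin{theorem}\label{thm:floor}
If $\sigma$ has no tile east of column $x$, then some terminal assembly of
$\mathcal T$ has no floor tile east of column $x+2k|T|+2$.
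\end{theorem}

\begin{proof}
Let $\lambda$ be the vertical line halfway between columns $x+m+1$ and $x+m+2$.
Starting from $\sigma$, fill slots that do not meet $\lambda$ until there are
none. The resulting assembly $\alpha_0$ lies west of $\lambda$.

If $\alpha_i$ is not terminal, let $e_i$ be its lowest slot, and obtain
$\alpha_{i+1}$ by applying Lemma~\ref{lem:round} or its reflection to
$(\alpha_i,e_i)$. This pair is ready. For $i=0$, this holds because all slots
meet $\lambda$ and $\alpha_0$ lies on one side of it. For $i>0$, it follows
from part (1) of the lemma, since the ray of $e_i$ is contained in the ray of
$e_{i-1}$. The slots $e_i$ rise strictly along $\lambda$, so a terminal
assembly is reached after at most $k$ rounds.

If $e_i$ points east, it enters column $x+m+2$. By part (2), the round places
no floor tile east of column $x+2m+2$. If $e_i$ points west, it enters column
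$x+m+1$, and the seed lies west of column $(x+m+1)-m$. By part (3), the round
places no floor tile at all.
\end{proof}

Our first main theorem now follows.

\begin{theorem}\label{thm:main}
Let $X$ be a finite connected set of height $k$ whose lowest row contains two
cells at distance $\Delta$. Then $K(X)\ge(\Delta-4)/(4k)$. In particular, for
all $k,N\ge1$,
\[
\frac{N-5}{4k}\ \le\ K(R_{k,N})\ \le\ N+k-1.
\]
\end{theorem}

\begin{proof}
Let $X$ strictly self-assemble in $(T,\sigma,1)$, where $\sigma$ is a single
tile. After a translation, $X$ lies in a rectangle $R$ of height $k$ whose
floor contains the lowest row of $X$. Every terminal assembly tiles all of $X$.
By Theorem~\ref{thm:floor} and its reflection, every cell in the lowest row of
$X$ is within $2k|T|+2$ columns of the seed. Hence $\Delta\le4k|T|+4$.

For $R_{k,N}$, take $\Delta=N-1$. The upper bound is the comb of
\cite{RotWin00}: a row of $N$ distinct tile types, each of which starts the
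same column of $k-1$ further tile types.
\end{proof}

\begin{corollary}
For each fixed $k$, $K(R_{k,N})=\Theta(N)$. For thin rectangles, $K(R_{k,N})$
is $O(N)$ and $\Omega(N\log\log N/\log N)$.
\end{corollary}

For $k=\lfloor\log N/\log\log N\rfloor$, the construction of \cite{ACGKMS05}
uses $O(\log N)$ tile types at temperature 2. On these rectangles, cooperation
therefore gives an exponential saving over every noncooperative system.

\section{The Shapes $X_{h,\ell}$}

We now define shapes whose tile complexity is much smaller than their width.
Fix integers $h\ge1$ and $\ell\ge2$. Define words $Z_1,Z_2,\ldots$ over the
nonnegative integers, with lengths $z_1,z_2,\ldots$, by
\[
Z_1=0,\qquad Z_{j+1}=Z_j\;0^{\,z_j+1}\;j\;Z_j .
\]
These are Zimin words \cite{Zimi82} padded with zeros. We write $Z_j[i]$ for
the $i$th letter of $Z_j$. The next observation is immediate by induction.

\begin{observation}\label{obs:words}\
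\begin{enumerate}
\item $z_j=2\cdot3^{j-1}-1$, the first letter of $Z_j$ is $0$, and its largest
letter is $j-1$.
\item If $r\le j$, then $Z_r$ is both a prefix and a suffix of $Z_j$.
\item Each occurrence of a letter $r\ge1$ in $Z_j$ comes immediately after
$z_r+1$ zeros.
\end{enumerate}
\end{observation}

\begin{definition}
For $1\le j\le h$, the \emph{frame} $G_j$ is the union of the following parts,
where $r$ ranges over $1,\ldots,j$.
\[
\begin{array}{ll}
\text{The \emph{upper row}} & \{1,\ldots,\ell+j\}\times\{0\}.\\[2pt]
\text{The \emph{return row}} & \{1,\ldots,\ell+j\}\times\{-1\}.\\[2pt]
\text{The $r$th \emph{leg}} & \{j-r+1\}\times\{-1-z_r,\ldots,-2\}.\\[2pt]
\text{The $r$th \emph{foot}} & \{j-r+2,\ldots,\ell+j-1\}\times\{-1-z_r\}.\\[2pt]
\text{The \emph{post}} & \{q_{j,1},\ldots,q_{j,z_j}\},
\text{ where } q_{j,i}=(\ell+j,\ i-2-z_j).
\end{array}
\]
The sets $Y_1,\ldots,Y_h$ and $X_{h,\ell}$ are given by
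\[
Y_j=G_j\cup\bigcup_{i\,:\,Z_j[i]\ne0}\bigl(q_{j,i}+Y_{Z_j[i]}\bigr),
\qquad
X_{h,\ell}=\{(0,0)\}\cup Y_h .
\]
\end{definition}

Intuitively, $Z_j$ is written upward along the post of $G_j$, and a smaller
frame hangs from each nonzero letter. Unfolding the recursion expresses $Y_h$
as a union of translates $q+G_j$. We call these the \emph{frames of}
$X_{h,\ell}$, and we call $q$ the \emph{anchor} of $q+G_j$.
Figure~\ref{fig:shape} shows a small example.

\begin{figure}[ht]
\[
\begin{array}{cccccccccc}
\ty S&\ty A&\ty A&\ty A&\ty A&\ty A\\
&\ty B&\ty B&\ty B&\ty B&\ty B\\
&\ty C&\ty C&\ty D&\ty D&\ty E\\
&\ty C&&&&\ty E&\ty A&\ty A&\ty A&\ty A\\
&\ty C&&&&\ty E&\ty B&\ty B&\ty B&\ty B\\
&\ty C&&&&\ty E&\ty C&\ty D&\ty D&\ty E\\
&\ty C&\ty D&\ty D&\ty D&\ty E
\end{array}
\]
\caption{The shape $X_{2,3}$. The letters mark the origin ($\ty S$), upper rows
($\ty A$), return rows ($\ty B$), legs ($\ty C$), feet ($\ty D$), and posts
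($\ty E$).}
\label{fig:shape}
\end{figure}

\begin{lemma}\label{lem:disjoint}
The parts of the frames of $X_{h,\ell}$ are pairwise disjoint. The shape has
height $z_h+2$ and width $1+h\ell+h(h+1)/2$.
\end{lemma}

\begin{proof}
Within one frame, the only parts that could meet are a leg and a foot. If the
$r$th leg met the $s$th foot, then comparing rows would give $s\le r$, while
comparing columns would give $s>r$.

We show by induction that $Y_j$ is a disjoint union of frames, and that it
occupies rows $-1-z_j$ through $0$ and columns $1$ through $j\ell+j(j+1)/2$. If
$Z_j[i]=r\ge1$, then $q_{j,i}+Y_r$ lies east of $G_j$. It occupies the row of
$q_{j,i}$ and the $z_r+1$ rows below it. By Observation~\ref{obs:words}(3),
these intervals of rows lie within the rows of the post and are disjoint for
different $i$. The count of columns follows because the largest letter of $Z_j$
is $j-1$.
\end{proof}

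\section{Strict Self-Assembly of $X_{h,\ell}$}

\subsection{The Tile Set}

Each tile type other than the seed has one \emph{input} side, which carries a
glue labeled with the name of that type. An \emph{output} to a type $t$ is a
side carrying the glue labeled $t$. All these glues have strength 1, and all
other sides have strength 0.

\begin{construction}
Let $\mathcal T_{h,\ell}$ be the TAS with the following tile types, whose seed
is a tile of type $\ty S$ at the origin.
\[
\begin{array}{l|l|l|l}
\text{Type}&\text{Range}&\text{Input}&\text{Outputs}\\ \hline
\ty S&&\text{none}&\text{east to }\ty A_{\ell+h}\\ \hline
\ty A_i&1\le i\le\ell+h&\text{west}&\text{east to }\ty A_{i-1}\text{ if }i>1\\
&&&\text{south to }\ty B_0\text{ if }i=1\\ \hline
\ty B_i&0\le i<\ell+h&\text{north if }i=0,&\text{west to }\ty B_{i+1}\text{ if }i<\ell+h-1\\
&&\text{otherwise east}&\text{south to }\ty C_{r,1}\text{ if }i=\ell+r-1,\ r\ge1\\ \hline
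\ty C_{r,i}&1\le r\le h,&\text{north}&\text{south to }\ty C_{r,i+1}\text{ if }i<z_r\\
&1\le i\le z_r&&\text{east to }\ty D_{\ell+r-2}\text{ if }i=z_r\\ \hline
\ty D_i&1\le i\le\ell+h-2&\text{west}&\text{east to }\ty D_{i-1}\text{ if }i>1\\
&&&\text{east to }\ty E_1\text{ if }i=1\\ \hline
\ty E_i&1\le i\le z_h&\text{west if }i=1,&\text{north to }\ty E_{i+1}\text{ if }i<z_h\\
&&\text{otherwise south}&\text{east to }\ty A_{\ell+r}\text{ if }Z_h[i]=r\ge1
\end{array}
\]
\end{construction}

Since $z_1+\cdots+z_h=3^h-1-h$, the number of tile types is
\begin{equation}
3\ell+5\cdot3^{h-1}+2h-3. \tag{5.1}
\end{equation}

Intuitively, all frames share the tile types of their long horizontal parts.
The return row of a copy of $G_j$ is stopped by the preceding post after it has
started $j$ legs. Each of the $j$ feet then starts a path up the new post, and
these paths compete for its cells.

\subsection{Proof of Correctness}

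Every bond joins an output to an input. Once a tile has attached by its input
side, that side is covered, so no later tile can attach there. By induction,
every tile other than the seed attaches by its input side.

\begin{definition}
The \emph{admissible} tile type at the origin is $\ty S$. On a frame $q+G_j$,
in coordinates relative to $q$, the admissible tile types are
\begin{enumerate}
\item $\ty A_{\ell+j+1-x}$ at the cell $(x,0)$ of the upper row;
\item $\ty B_{\ell+j-x}$ at the cell $(x,-1)$ of the return row;
\item $\ty C_{r,i}$ at the cell $(j-r+1,-1-i)$ of the $r$th leg;
\item $\ty D_{\ell+j-x}$ at a cell of a foot in column $x$; and
\item at the cell $q_{j,i}$ of the post, every $\ty E_{i-z_j+z_r}$ with
$1\le r\le j$ and $i-z_j+z_r\ge1$.
\end{enumerate}
\end{definition}

This is unambiguous by Lemma~\ref{lem:disjoint}. Only the cells of a post can
have several admissible types, and the next lemma shows that the choice among
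them is harmless.

\begin{lemma}\label{lem:post}
Let $t$ be admissible at $q_{j,i}$. If $Z_j[i]=0$, then $t$ has no east output.
If $Z_j[i]=s\ge1$, then $t$ has an east output to $\ty A_{\ell+s}$, and its
input side is south. If $i<z_j$, then $t$ has a north output to a type that is
admissible at $q_{j,i+1}$.
\end{lemma}

\begin{proof}
Write $t=\ty E_{i'}$ with $i'=i-z_j+z_r$. Since $Z_r$ is a prefix of $Z_h$ and
a suffix of $Z_j$, we have
\[
Z_h[i']=Z_r[i']=Z_j[i].
\]
This determines the east output. If the letter is nonzero, then $i'>1$, so the
input side is south. If $i<z_j$, then $i'<z_r\le z_h$, so $t$ has a north
output to $\ty E_{i'+1}$, which is admissible at $q_{j,i+1}$.
\end{proof}

\begin{lemma}\label{lem:correct}
$X_{h,\ell}$ strictly self-assembles in $\mathcal T_{h,\ell}$.
\end{lemma}

\begin{proof}
We first show by induction that every producible assembly consists of
admissible tiles on cells of $X_{h,\ell}$. Consider a frame $q+G_j$. Its $r$th
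foot ends with an output to $\ty E_1$ that points at $q+q_{j,z_j-z_r+1}$, where
$\ty E_1$ is admissible. The table and Lemma~\ref{lem:post} show in the same
way that each output of an admissible tile points at a cell where the type that
it names is admissible, with two exceptions.
\begin{enumerate}
\item If $j<h$, the westernmost tile of the return row has a west output. It
points at the cell just south of the anchor $q$. The return row grows from the
upper row, which grows from the tile at $q$, and that tile attached by its
south side by Lemma~\ref{lem:post}. So the cell is already occupied.
\item The top tile of the post may have a north output. It points at the
easternmost cell of the return row. Each tile of the post grows from that cell,
through a leg and a foot. So this cell too is already occupied.
\end{enumerate}
Hence every tile that can be added is admissible.

Now consider a terminal assembly. In it, every output points at an occupied
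cell. Suppose that the anchor of a frame $q+G_j$ is occupied. Its tile has an
east output to $\ty A_{\ell+j}$, so the upper row, the return row, the legs,
and the feet are all occupied. The $j$th foot points at the lowest cell of the
post. By Lemma~\ref{lem:post} the whole post is then occupied, including the
anchors of the frames that hang from it. Starting at the seed, we conclude that
all of $X_{h,\ell}$ is occupied.
\end{proof}

Choosing $\ell$ to balance the terms of (5.1) gives our second main theorem.

\begin{theorem}\label{thm:second}
For each $h\ge1$, the shape $X_h=X_{h,3^h}$ has width $\Delta>h\,3^h$ and
satisfies
\[
K(X_h)\le5\cdot3^h=O(\Delta/\log\Delta).
\]
\end{theorem}

\begin{proof}
With $\ell=3^h$, the count (5.1) is $14\cdot3^{h-1}+2h-3\le5\cdot3^h$. By
Lemma~\ref{lem:disjoint}, $\Delta=1+h3^h+h(h+1)/2$, so $\log\Delta=O(h)$. The
theorem now follows from Lemma~\ref{lem:correct}.
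\end{proof}

Bryans, Chiniforooshan, Doty, Kari, and Seki \cite{BCDKS13} showed that
directedness can cost tile types when tiles cooperate. At temperature 1 we
obtain the following.

\begin{corollary}\label{cor:dir}
$\Kdir(X_h)/K(X_h)=\Omega(h)$. In particular, the ratio of directed to
unrestricted tile complexity at temperature 1 is unbounded.
\end{corollary}

\begin{proof}
The columns of two cells of $X_h$ differ by more than $h3^h$, so
Theorem~\ref{thm:IR} gives $\Kdir(X_h)\ge(h3^h-37)/58$. Compare this with
Theorem~\ref{thm:second}.
\end{proof}

\end{document}
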